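\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
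\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{A Short Proof of the Categorical Pl\"ucker Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Leung and Xie extended Kuznetsov's homological projective duality theorem from linear sections to the fiber products of any two dual pairs that intersect properly. We give a short proof of their theorem in full generality. We write down one semiorthogonal decomposition of the incidence divisor, made of two staircases with the primitive category between them. Grouping its components by rows gives the decomposition of one fiber product, and grouping them by columns gives that of the other. No object has to be followed through a chain of mutations, and no separate proof of generation is needed.
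\end{abstract}

\maketitle

\section{Introduction}

Homological projective duality (HP-duality), due to Kuznetsov \cite{K07}, relates a variety $X\to\PP V$, where $\dim V=N$, to a dual variety $Y\to\PP V^*$. The input is a Lefschetz decomposition
\[
D(X)=\langle \cA_0,\cA_1(1),\dots,\cA_{i-1}(i-1)\rangle,\qquad \cA_0\supset\cA_1\supset\dots\supset\cA_{i-1}.
\]
Kuznetsov's theorem \cite[Thm.~6.3]{K07} assembles $D(Y)$ from certain complements $\cB^k$ of the $\cA_k$ in $\cA_0$. It also shows that the derived categories of orthogonal linear sections of $X$ and $Y$ share a component, and it lists the other components.

Jiang, Leung and Xie \cite{JLX} found that the pair of linear subspaces may be replaced by a second HP-dual pair $S\to\PP V^*$, $T\to\PP V$. Let $D(S)=\langle\cC_0,\dots,\cC_{l-1}(l-1)\rangle$ be its Lefschetz decomposition, with complements $\cD^k\subset\cC_0$. As usual, $i,l<N$. Put $X_T=X\times_{\PP V}T$ and $Y_S=Y\times_{\PP V^*}S$.

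\begin{mainthm}[Jiang--Leung--Xie; Thm.~\ref{thm:main}]
There are semiorthogonal decompositions
\[
D(Y)=\langle\cB^1(2-N),\dots,\cB^{N-1}\rangle,\qquad
D(T)=\langle\cD^1(2-N),\dots,\cD^{N-1}\rangle .
\]
If the two pairs are admissible (Def.~\ref{def:adm}), there are semiorthogonal decompositions
\begin{align*}
D(X_T)&=\big\langle \sE_{X_T},\ (\cA_1\boxtimes\cD^1)(1),\ \dots,\ (\cA_{i-1}\boxtimes\cD^{i-1})(i-1)\big\rangle,\\
D(Y_S)&=\big\langle (\cB^1\boxtimes\cC_1)(2-l),\ \dots,\ \cB^{l-1}\boxtimes\cC_{l-1},\ \sE_{Y_S}\big\rangle,
\end{align*}
in which the exterior products (the ambient parts) are embedded by restriction from $X\times T$ and $Y\times S$. The remaining (primitive) parts are equivalent: $\sE_{X_T}\simeq\sE_{Y_S}$.
\end{mainthm}

Both $D(X_T)$ and $D(Y_S)$ embed in the derived category of the incidence divisor $\cH\subset X\times S$. This suggests the following.

\medskip\noindent\textbf{Question.} Can both decompositions be read off from a single decomposition of $D(\cH)$?

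\medskip
We show that they can, and that this gives a short proof of the theorem. The Lefschetz decompositions need not be rectangular, and $\cH$, $X_T$, $Y_S$ may be singular. We assume no result of HP-duality theory. The results we quote are general facts on semiorthogonal decompositions, Serre duality, Orlov's projective bundle formula and faithful base change.

\medskip\noindent\textbf{Strategy of proof.}
\begin{enumerate}
\item \textbf{Base change.} As in \cite{JLX}, $D(Y_S)$ is the right orthogonal in $D(\cH)$ of the \emph{rows} $\cA_k(k)\boxtimes D(S)$, and $D(X_T)$ is the right orthogonal of the \emph{columns} $D(X)\boxtimes\cC_k(k)$, where $k\ge1$.
\item \textbf{Two staircases.} Restrict to $\cH$ the categories
\begin{align*}
\cL_k&=\langle\cA_0(1),\dots,\cA_{k-1}(k)\rangle\boxtimes\big(\cC_k(k+1)\otimes\omega_S\big),\\
\cR_k&=\cA_k(k)\boxtimes\langle\cC_0(1),\dots,\cC_{k-1}(k)\rangle .
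\end{align*}
One application of the K\"unneth formula shows that $\Hom(\cR_k,\cL_m)=0$ for all $k,m\geq 1$. We may therefore \emph{define} $\sE$ by
\begin{equation}\label{eq:intro}
D(\cH)=\langle\cL_1,\dots,\cL_{l-1},\ \sE,\ \cR_1,\dots,\cR_{i-1}\rangle .
\end{equation}
\item \textbf{Rows and columns.} The boxes of the two staircases fit together into the rows, and what is left over is the ambient part of $D(Y_S)$. After Serre duality has moved the left staircase to the right end, they fit together into the columns, and what is left over is the ambient part of $D(X_T)$. Deleting the rows, or the columns, gives the two decompositions. Both contain $\sE$.
\end{enumerate}
Steps (2) and (3) are carried out in \S\S\ref{sec:van}--\ref{sec:gen} and drawn in Example~\ref{ex:picture}.

\medskip\noindent\textbf{Related works.}
The closest argument is that of \cite{JLX}. It extends the ``chess game'' of Kuznetsov \cite[\S5]{K07} and Thomas \cite{T}, whose notes treat linear sections in the rectangular case; see also \cite{JL}. In \cite[\S3.4]{JLX}, full faithfulness is proved by three inductions, each of which follows an object through a sequence of mutations. In \cite[\S3.5]{JLX}, generation is proved by two more inductions, which show box by box that an orthogonal object vanishes. The decomposition \eqref{eq:intro} replaces all five.

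Several ingredients are taken from those papers: the passage to $\cH$, the computation of morphisms on $\cH$ by the K\"unneth formula, and Lemmas~\ref{lem:lef}(1) and~\ref{lem:rows}, which we reprove. Staircase shapes also occur there, as bounds for the cones of mutations. Comparing decompositions by twisting with the canonical bundle and mutating is a common technique, used for instance in \cite{K10}. The new point, as far as we know, is that the two full staircases are semiorthogonal to each other, and that the theorem is a formal consequence of this.

Kuznetsov and Perry \cite[Thm.~5.5]{KP} prove a version of the theorem for Lefschetz categories and derived fiber products; see \cite[\S2]{K21} for a survey. They construct categorical joins, prove that joins commute with HP-duality, and then apply the theorem on linear sections in the form given by Perry \cite{P}. That route yields many further results, but it is much longer. For linear sections there is also a proof by Rennemo \cite{R}, building on \cite{BDFIK}, which uses matrix factorizations and variation of GIT.

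\medskip\noindent\textbf{Conventions.}
The ground field is algebraically closed of characteristic zero. We write $D(Z)$ for the bounded derived category of coherent sheaves. Functors are derived, subcategories are strictly full and triangulated, and $\Phi^L$ is the left adjoint of $\Phi$. The symbol $\Hom$ means the graded space of morphisms of all degrees. To \emph{generate} means to generate under shifts, cones and direct summands, and angle brackets are reserved for semiorthogonal sequences. References to \cite{JLX} follow the arXiv version of April 2017. We do not treat its relative and Azumaya variants.

\section{Preliminaries}

\subsection{Semiorthogonal decompositions}\label{sec:sod}
A sequence $\cT_1,\dots,\cT_n$ of subcategories of a triangulated category $\cT$ is \textbf{semiorthogonal} if $\Hom(\cT_k,\cT_m)=0$ for $k>m$. It is a \textbf{semiorthogonal decomposition} if moreover every object of $\cT$ is an iterated extension of objects of the $\cT_k$. We write $\cN^\perp=\{F\mid \Hom(\cN,F)=0\}$ and ${}^\perp\cN=\{F\mid\Hom(F,\cN)=0\}$. A subcategory is \textbf{admissible} if its inclusion has both adjoints. We use the following standard facts \cite{B,BK}.
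\begin{itemize}
\item If $\cN$ is admissible, then $\cT=\langle\cN^\perp,\cN\rangle=\langle\cN,{}^\perp\cN\rangle$.
\item If $\cM,\cN$ is a semiorthogonal pair of admissible subcategories, then $\langle\cM,\cN\rangle$ is admissible and $\cT=\langle\cM,\ {}^\perp\cM\cap\cN^\perp,\ \cN\rangle$.
\item If $Z$ is smooth and projective, every component of a semiorthogonal decomposition of $D(Z)$ is admissible.
\end{itemize}

\subsection{Mutations}
For admissible $\cN\subset\cT$, the \textbf{left mutation} $\LL_\cN\colon\cT\to\cN^\perp$ is the left adjoint of the inclusion. It is characterized by a triangle $b'\to b\to\LL_\cN b$ with $b'\in\cN$ and $\LL_\cN b\in\cN^\perp$. We need one standard property: components can be deleted from a decomposition, even if they are not adjacent.

\begin{lemma}[Deletion]\label{lem:del}
Let $\cT=\langle\cT_1,\dots,\cT_n\rangle$, and let $J$ be a set of indices such that $\cT_j$ is admissible for $j\in J$. Put $\cN=\langle\cT_j\rangle_{j\in J}$. Then $\LL_\cN$ is fully faithful on each $\cT_m$ with $m\notin J$, and
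\[
\cN^\perp=\langle\LL_\cN\cT_m\rangle_{m\notin J}.
\]
For $b\in\cT_m$ with $m\notin J$, the cone of $b\to\LL_\cN b$ lies in $\cN_{<m}:=\langle\cT_j\rangle_{j\in J,\,j<m}$.
\end{lemma}

\begin{proof}
Take the triangle $b'\to b\to b''$ with $b'\in\cN_{<m}$ and $b''\in\cN_{<m}^\perp$. For $j>m$, the category $\cT_j$ has no morphisms to $b$ or $b'$, hence none to $b''$. So $b''\in\cN^\perp$, that is, $b''=\LL_\cN b$. If $a\in\cT_k$ with $k\ge m$, then $\Hom(a,b')=0$, and so
\[
\Hom(\LL_\cN a,\LL_\cN b)=\Hom(a,b'')=\Hom(a,b).
\]
This gives full faithfulness and semiorthogonality. The images form a decomposition because $\LL_\cN$ is exact, is essentially surjective, and kills $\cN$.
\end{proof}

\subsection{Serre duality}
Let $Z$ be a smooth projective variety, or an effective Cartier divisor in one. For $E$ perfect and $F\in D(Z)$, Serre duality gives $\Hom(E,F)^*\cong\Hom(F,E\otimes\omega_Z[\dim Z])$. So if $\cN\subset D(Z)$ is admissible and consists of perfect complexes, then $\cN^\perp={}^\perp(\cN\otimes\omega_Z)$. In other words,
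\begin{equation}\label{eq:rotate}
D(Z)=\langle\cM,\cN\rangle\quad\Longleftrightarrow\quad D(Z)=\langle\cN\otimes\omega_Z,\cM\rangle .
\end{equation}

\subsection{Derived categories over a base}
Let $P$ be a smooth projective variety, and let $Y,Z,S$ be smooth projective varieties with morphisms to $P$. A subcategory or functor is \textbf{$P$-linear} if it is compatible with tensoring by pullbacks from $D(P)$. The morphism $\phi\colon S\to P$ is \textbf{faithful} for the pair $(Z,Y)$ if it is Tor-independent of each of $Z$, $Y$ and $Y\times_PZ$ over $P$. We write $Y_S$, $Z_S$ for the fiber products, and use the letter $\phi$ for all base changes of $\phi$.

\begin{theorem}[Faithful base change; {\cite[\S2]{K07}, \cite[Thms.~5.6 and 6.4]{K11}}]\label{thm:bc}
Let $\Phi\colon D(Y)\to D(Z)$ be a fully faithful Fourier--Mukai functor with kernel $K\in D(Y\times_PZ)$, and let $D(Z)=\langle\Phi D(Y),\cN\rangle$ with $\cN$ a $P$-linear subcategory. Suppose that $\phi$ is faithful for $(Z,Y)$. Then $\phi^*K$ defines a fully faithful $S$-linear functor $\Phi'\colon D(Y_S)\to D(Z_S)$ with $\phi_*\Phi'\cong\Phi\phi_*$. Its image is the right orthogonal of the objects $\phi^*E\otimes G$, where $E\in\cN$ and $G\in D(S)$.
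\end{theorem}

In \cite{K11} the image is described by $D(Z_S)=\langle\Phi'D(Y_S),\cN_S\rangle$. By construction, $\cN_S$ is the bounded coherent part of the smallest triangulated subcategory of $D_{\rm qc}(Z_S)$ that contains the objects $\phi^*E\otimes G$ and is closed under direct sums. It therefore has the same right orthogonal as these objects.

\subsection{Exterior products}
Let $X,S$ be smooth and projective, and let $\cF\subset D(X)$ and $\cG\subset D(S)$ be admissible. We write $\cF\boxtimes\cG\subset D(X\times S)$ for the subcategory generated by the objects $F\boxtimes G$ with $F\in\cF$, $G\in\cG$. It is admissible, and a semiorthogonal decomposition of either factor induces one of $\cF\boxtimes\cG$ \cite[\S5]{K11}. Morphisms between generators are given by the K\"unneth formula
\[
\Hom(F\boxtimes G,F'\boxtimes G')=\Hom(F,F')\otimes\Hom(G,G').
\]

\subsection{Lefschetz decompositions}\label{sec:lef}
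Let $X$ be a smooth connected projective variety with a line bundle $\sO_X(1)$ and a \textbf{Lefschetz decomposition}
\begin{equation}\label{eq:lefX}
D(X)=\langle \cA_0,\cA_1(1),\dots,\cA_{i-1}(i-1)\rangle,\qquad \cA_0\supset\dots\supset\cA_{i-1}.
\end{equation}
Set $\cA_k=0$ for $k\ge i$, and define $\fa_k$ by $\cA_k=\langle\fa_k,\cA_{k+1}\rangle$. Let $\alpha_0^*\colon D(X)\to\cA_0$ be the left adjoint of the inclusion. Put $\kappa_X=\omega_X(1)$ and, for $k\ge1$,
\[
\cB^k=\langle\alpha_0^*(\fa_0(1)),\dots,\alpha_0^*(\fa_{k-1}(k))\rangle,\qquad
\cP_k=\langle\cA_0(1),\dots,\cA_{k-1}(k)\rangle .
\]
The next proof shows in particular that the sequence defining $\cB^k$ is semiorthogonal.

\begin{lemma}\label{lem:lef}
Let $k,m\ge1$.
\begin{enumerate}
\item $\cP_k=\langle\cB^k,\cA_1(1),\dots,\cA_k(k)\rangle$, and $\cB^k=\cA_0$ if $k\ge i$.
\item $D(X)=\langle\cA_k(k)\otimes\kappa_X,\ \dots,\ \cA_{i-1}(i-1)\otimes\kappa_X,\ \cP_k\rangle$.
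\item $\Hom(\cA_m(m+\epsilon),\cP_k)=0$ if $\epsilon\in\{0,1\}$ and $m+\epsilon>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting \eqref{eq:lefX} by $\sO_X(1)$ gives $D(X)=\langle\cP_k,\cA_k(k+1),\dots,\cA_{i-1}(i)\rangle$. This implies (2) by \eqref{eq:rotate}. It implies (3) because $\cA_m\subset\cA_{m+\epsilon-1}$. For (1), refine it to
\[
D(X)=\langle\fa_0(1),\cA_1(1),\ \fa_1(2),\cA_2(2),\ \dots,\ \fa_{i-1}(i),\cA_i(i)\rangle
\]
and delete all the $\cA_j(j)$ by Lemma~\ref{lem:del}. The mutation functor is $\alpha_0^*$, so we get $\cA_0=\langle\alpha_0^*(\fa_{j-1}(j))\rangle_{1\le j\le i}$. By the last assertion of that lemma, $\alpha_0^*$ changes an object of $\fa_{j-1}(j)$ only by an object of $\langle\cA_1(1),\dots,\cA_{j-1}(j-1)\rangle$. Hence $\cB^k,\cA_1(1),\dots,\cA_k(k)$ generate $\cP_k$. They are semiorthogonal since $\cB^k\subset\cA_0$.
\end{proof}

\subsection{Hyperplane sections and HP-duality}
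Suppose that $\sO_X(1)$ is pulled back along a morphism $X\to\PP V$, and that $i<N=\dim V$. The \textbf{universal hyperplane section} $\cH_X\subset X\times\PP V^*$ is the incidence divisor. It is the projectivization of a vector bundle of rank $N-1$ on $X$, so Orlov's formula \cite{O} gives
\begin{equation}\label{eq:orlov}
D(\cH_X)=\langle D(X)(0,1),\dots,D(X)(0,N-1)\rangle .
\end{equation}

\begin{definition}[\cite{K07}]
A projective variety $Y\to\PP V^*$ is \textbf{HP-dual} to $X$ if some kernel in $D(Y\times_{\PP V^*}\cH_X)$ defines a fully faithful functor $\Phi_Y\colon D(Y)\to D(\cH_X)$ whose image is the right orthogonal of the categories $(\cA_k(k)\boxtimes D(\PP V^*))|_{\cH_X}$, $k\ge1$.
\end{definition}

Such a $Y$ is smooth: since $\cH_X$ is smooth and projective, $\Hom(\sO_y,\sO_y)$ is finite-dimensional for every closed point $y\in Y$.

\section{Main results}

\subsection{Preparations}\label{sec:prep}
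Let $X$ be as in \S\ref{sec:lef}. Let $S$ be a second such variety, with Lefschetz decomposition $D(S)=\langle\cC_0,\dots,\cC_{l-1}(l-1)\rangle$. We write $\cD^k$, $\cQ_k$, $\kappa_S$ for its analogues of $\cB^k$, $\cP_k$, $\kappa_X$. Let $\iota\colon\cH\to X\times S$ be the zero scheme of a nonzero section of $\sO(1,1)$. The adjunction formula reads
\[
\omega_\cH=\iota^*(\kappa_X\boxtimes\kappa_S).
\]
For $E,E'\in D(X\times S)$, the resolution $\sO(-1,-1)\to\sO$ of $\iota_*\sO_\cH$ gives an exact triangle
\begin{equation}\label{eq:triangle}
R\Hom(E(1,1),E')\to R\Hom(E,E')\to R\Hom(\iota^*E,\iota^*E').
\end{equation}
We write $[\cF,\cG]$ for the essential image of $\cF\boxtimes\cG$ under $\iota^*$. It consists of perfect complexes. For $k\ge1$, the $k$th \textbf{row} and the $k$th \textbf{column} are
\[
\cU_k=[\cA_k(k),D(S)],\qquad \cV_k=[D(X),\cC_k(k)].
\]

\begin{lemma}\label{lem:rows}
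For $k\ge1$, the functor $\iota^*$ is fully faithful on $\cA_k(k)\boxtimes D(S)$, and $[\cA_k(k),\cG]$ is admissible in $D(\cH)$ for every admissible $\cG\subset D(S)$. The sequence $\cU_1,\dots,\cU_{i-1}$ is semiorthogonal. The same statements hold for the columns.
\end{lemma}

\begin{proof}
Let $E\in\cA_k(k)\boxtimes D(S)$ and $E'\in\cA_m(m)\boxtimes D(S)$ with $k\ge m\ge1$. Since $\cA_m\subset\cA_{m-1}$, we have $\Hom(\cA_k(k),\cA_m(m-1))=0$, so the first term of \eqref{eq:triangle} vanishes. If $k>m$, so does the second. Admissibility holds because $\iota^*$ has the right adjoint $\iota_*$ and the left adjoint $\iota_*(-)(1,1)[-1]$.
\end{proof}

Thus $\cU=\langle\cU_1,\dots,\cU_{i-1}\rangle$ and $\cV=\langle\cV_1,\dots,\cV_{l-1}\rangle$ are admissible in $D(\cH)$.

\subsection{Base change}
Now let $Y\to\PP V^*$ be HP-dual to $X\to\PP V$, and let $T\to\PP V$ be HP-dual to $S\to\PP V^*$. The embeddings $\Phi_Y$ and $\Phi_T$ have left adjoints, which give functors
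\[
\Psi_Y=\Phi_Y^L\big((-)|_{\cH_X}\big)\colon D(X)\to D(Y),\qquad
\Psi_T=\Phi_T^L\big((-)|_{\cH_S}\big)\colon D(S)\to D(T).
\]
For $\cH$ we take the incidence scheme $\cH_X\times_{\PP V^*}S=X\times_{\PP V}\cH_S$.

\begin{definition}[\cite{JLX}]\label{def:adm}
The two pairs are \textbf{admissible} if $\cH\ne X\times S$, the morphism $S\to\PP V^*$ is faithful for $(\cH_X,Y)$, and $X\to\PP V$ is faithful for $(\cH_S,T)$.
\end{definition}

Assume this. Lemma~\ref{lem:rows}, with $\PP V^*$ in place of $S$, gives $D(\cH_X)=\langle\Phi_YD(Y),\cN\rangle$, where $\cN$ is generated by the rows of $\cH_X$. The objects $\phi^*E\otimes G$ with $E\in\cN$ and $G\in D(S)$ generate $\cU$. So Theorem~\ref{thm:bc}, applied to $\Phi_Y$ and likewise to $\Phi_T$, gives Fourier--Mukai embeddings
\begin{equation}\label{eq:bc}
\Phi_{Y_S}\colon D(Y_S)\xrightarrow{\ \sim\ }\cU^\perp\subset D(\cH),\qquad
\Phi_{X_T}\colon D(X_T)\xrightarrow{\ \sim\ }\cV^\perp\subset D(\cH).
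\end{equation}
Under these equivalences, $\Phi_{Y_S}^L$ is $\LL_\cU$ and $\Phi_{X_T}^L$ is $\LL_\cV$.

\subsection{Main result}
For $k\ge1$, put
\[
\cR_k^\amb=[\cA_k(k),\ \cD^k],\qquad \cL_k^\amb=[\cB^k,\ \cC_k(k)\otimes\kappa_S].
\]

\begin{theorem}[{\cite[Thm.~3.6]{JLX}}]\label{thm:main}
Let $(X,Y)$ and $(S,T)$ be HP-dual pairs. In \textup{(2)} and \textup{(3)}, assume that they are admissible.
\begin{enumerate}
\item The functor $\Psi_Y$ is fully faithful on $\cB^{N-1}=\cA_0$, the functor $\Psi_T$ is fully faithful on $\cD^{N-1}=\cC_0$, and
\begin{align*}
D(Y)&=\big\langle(\Psi_Y\cB^k)(k+1-N)\big\rangle_{1\le k\le N-1},\\
D(T)&=\big\langle(\Psi_T\cD^k)(k+1-N)\big\rangle_{1\le k\le N-1}.
\end{align*}
\item There is a subcategory $\sE\subset D(\cH)$ such that $\Phi^L_{X_T}$ is fully faithful on $\sE$ and on each $\cR_k^\amb$, the functor $\Phi^L_{Y_S}$ is fully faithful on $\sE$ and on each $\cL_k^\amb$, and
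\begin{align*}
D(X_T)&=\big\langle\Phi^L_{X_T}\sE,\ \Phi^L_{X_T}\cR_1^\amb,\ \dots,\ \Phi^L_{X_T}\cR_{i-1}^\amb\big\rangle,\\
D(Y_S)&=\big\langle\Phi^L_{Y_S}\cL_1^\amb,\ \dots,\ \Phi^L_{Y_S}\cL_{l-1}^\amb,\ \Phi^L_{Y_S}\sE\big\rangle .
\end{align*}
The functor $\Phi^L_{Y_S}\circ\Phi_{X_T}$ restricts to an equivalence $\Phi^L_{X_T}\sE\simeq\Phi^L_{Y_S}\sE$.
\item Restriction along $X_T\subset X\times T$ and $Y_S\subset Y\times S$ gives equivalences
\[
\cA_k(k)\boxtimes\Psi_T\cD^k\simeq\Phi^L_{X_T}\cR_k^\amb,\qquad
\Psi_Y\cB^k\boxtimes(\cC_k(k)\otimes\kappa_S)\simeq\Phi^L_{Y_S}\cL_k^\amb .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The category $\cC_k(k)\otimes\kappa_S$ is written $\cC_k^L(k+1-l)$ in \cite{JLX}. Tensoring the decomposition of $D(Y_S)$ by the line bundle $\kappa_S^{-1}(1-l)$ gives the form stated in the introduction.
\end{remark}

The theorem will follow from a statement about $\cH$ alone, which we prove in the next two subsections.

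\begin{proposition}\label{prop:cat}
In the setting of \S\ref{sec:prep}, there is a subcategory $\sE\subset\cV^\perp$ such that
\begin{align*}
\cV^\perp&=\langle\sE,\ \LL_\cV\cR_1^\amb,\ \dots,\ \LL_\cV\cR_{i-1}^\amb\rangle,\\
\cU^\perp&=\langle\LL_\cU\cL_1^\amb,\ \dots,\ \LL_\cU\cL_{l-1}^\amb,\ \LL_\cU\sE\rangle .
\end{align*}
Each mutation functor here is fully faithful on the category to which it is applied.
\end{proposition}

\subsection{Vanishing}\label{sec:van}
For $k\ge1$, the steps of the two staircases are
\[
\cR_k=[\cA_k(k),\ \cQ_k],\qquad \cL_k=[\cP_k,\ \cC_k(k)\otimes\kappa_S].
\]
Thus $\cR_k$ is part of the $k$th row, and
\begin{equation}\label{eq:Lcolumn}
\cL_k\otimes\omega_\cH^{-1}=[\cP_k\otimes\kappa_X^{-1},\ \cC_k(k)]
\end{equation}
is part of the $k$th column. By Lemma~\ref{lem:rows}, both $\cR_1,\dots,\cR_{i-1}$ and $\cL_1,\dots,\cL_{l-1}$ are semiorthogonal sequences of admissible subcategories.

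\begin{lemma}\label{lem:key}
$\Hom(\cR_k,\cL_m)=0$ for all $k,m\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:triangle}, it is enough to show for $\epsilon=0$ and $\epsilon=1$ that
\[
\Hom_{X\times S}\big(\cA_k(k+\epsilon)\boxtimes\cQ_k(\epsilon),\ \cP_m\boxtimes(\cC_m(m+1)\otimes\omega_S)\big)=0 .
\]
By the K\"unneth formula and Serre duality on $S$, this holds as soon as one of
\[
\Hom_X(\cA_k(k+\epsilon),\cP_m),\qquad \Hom_S(\cC_m(m+1-\epsilon),\cQ_k)
\]
is zero. By Lemma~\ref{lem:lef}(3), the first is zero if $k+\epsilon>m$, and the second if $k+\epsilon\le m$.
\end{proof}

Put $\sE={}^\perp\langle\cL_1,\dots,\cL_{l-1}\rangle\cap\langle\cR_1,\dots,\cR_{i-1}\rangle^\perp$. By \S\ref{sec:sod}, and then by \eqref{eq:rotate} on $\cH$,
\begin{align}
D(\cH)&=\langle\cL_1,\dots,\cL_{l-1},\ \sE,\ \cR_1,\dots,\cR_{i-1}\rangle\label{eq:master}\\
&=\langle\sE,\ \cR_1,\dots,\cR_{i-1},\ \cL_1\otimes\omega_\cH^{-1},\dots,\cL_{l-1}\otimes\omega_\cH^{-1}\rangle.\label{eq:rotated}
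\end{align}

\subsection{Fully-faithfulness and generation}\label{sec:gen}
Lemma~\ref{lem:lef}(1) splits each step into two pieces, which are admissible by Lemma~\ref{lem:rows}:
\begin{align*}
\cR_k&=\langle\cR_k^\amb,\cR_k^\circ\rangle, & \cR_k^\circ&=\big\langle[\cA_k(k),\ \cC_m(m)]\big\rangle_{1\le m\le k},\\
\cL_m&=\langle\cL_m^\amb,\cL_m^\circ\rangle, & \cL_m^\circ&=\big\langle[\cA_k(k),\ \cC_m(m)\otimes\kappa_S]\big\rangle_{1\le k\le m}.
\end{align*}

\begin{proof}[Proof of Proposition~\ref{prop:cat}]
\emph{Rows.} Lemma~\ref{lem:lef}(2) for $S$ decomposes the $k$th row as
\[
\cU_k=\Big\langle\big\langle[\cA_k(k),\ \cC_m(m)\otimes\kappa_S]\big\rangle_{m\ge k},\ \cR_k\Big\rangle .
\]
As $k$ varies, the boxes in the inner bracket run over all pairs $1\le k\le m$. These are exactly the boxes of the $\cL_m^\circ$. So $\cU$ is generated by the $\cL_m^\circ$ and the $\cR_k$. Refine \eqref{eq:master} by splitting each $\cL_m$, and delete these components by Lemma~\ref{lem:del}. The components that remain are $\cL_1^\amb,\dots,\cL_{l-1}^\amb,\sE$. This proves the claims about $\cU^\perp$.

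\emph{Columns.} Lemma~\ref{lem:lef}(2) for $X$, twisted by $\kappa_X^{-1}$, together with \eqref{eq:Lcolumn}, decomposes the $m$th column as
\[
\cV_m=\Big\langle\big\langle[\cA_k(k),\ \cC_m(m)]\big\rangle_{k\ge m},\ \cL_m\otimes\omega_\cH^{-1}\Big\rangle .
\]
As $m$ varies, the boxes in the inner bracket are exactly those of the $\cR_k^\circ$. So $\cV$ is generated by the $\cR_k^\circ$ and the $\cL_m\otimes\omega_\cH^{-1}$. Refine \eqref{eq:rotated} by splitting each $\cR_k$, and delete these components. The components that remain are $\sE,\cR_1^\amb,\dots,\cR_{i-1}^\amb$. Since $\sE$ comes first in \eqref{eq:rotated}, it lies in $\cV^\perp$, so $\LL_\cV$ is the identity on it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(1) Apply Proposition~\ref{prop:cat} to $\cH_X\subset X\times\PP V^*$, using the Lefschetz decomposition $\langle\sO,\dots,\sO(N-1)\rangle$ of $D(\PP V^*)$. By \eqref{eq:orlov} we have $\cV^\perp=0$, hence $\sE=0$. Moreover $\cU^\perp=\Phi_YD(Y)$ and $\kappa_{\PP V^*}=\sO(1-N)$, so
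\[
\cL_k^\amb=\iota^*\big(\cB^k\boxtimes\sO(k+1-N)\big)\simeq\cB^k\qquad(1\le k\le N-1).
\]
The functor $\Phi_Y$ commutes with twisting by $\sO_{\PP V^*}(1)$, hence so does $\Phi_Y^L$. The decomposition of $\cU^\perp$ is therefore the stated decomposition of $D(Y)$, and $\Psi_Y$ is fully faithful on $\cB^{N-1}$. Finally, $\cB^{N-1}=\cA_0$ because $i\le N-1$. The same argument applies to $(S,T)$.

(2) This is Proposition~\ref{prop:cat}, read through \eqref{eq:bc}. The last assertion holds because $\sE\subset\cV^\perp$, so that $\Phi_{X_T}$ maps $\Phi_{X_T}^L\sE$ equivalently onto $\sE$.

(3) We treat $Y_S$; the argument for $X_T$ is the same. Let $F\in D(X)$, $G\in D(S)$ and $E\in D(Y_S)$. Since $\Phi_{Y_S}$ is $S$-linear and $\phi_*\Phi_{Y_S}\cong\Phi_Y\phi_*$,
\begin{align*}
\Hom_\cH\big(\iota^*(F\boxtimes G),\Phi_{Y_S}E\big)
&=\Hom_{\cH_X}\big(F|_{\cH_X},\Phi_Y\phi_*(E\otimes G^\vee)\big)\\
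&=\Hom_{Y_S}\big(\phi^*\Psi_YF\otimes G,\ E\big).
\end{align*}
So there is an isomorphism of bifunctors
\[
\Phi_{Y_S}^L\iota^*(F\boxtimes G)\cong(\Psi_YF\boxtimes G)|_{Y_S}.
\]
Now let $F,F'\in\cB^k$ and $G,G'\in\cC_k(k)\otimes\kappa_S$. By Lemma~\ref{lem:rows} and (2), the left side maps $\Hom(F,F')\otimes\Hom(G,G')$ bijectively onto the morphisms between the images in $D(Y_S)$. Hence so does the right side. By (1) and the K\"unneth formula, this tensor product is also $\Hom_{Y\times S}(\Psi_YF\boxtimes G,\Psi_YF'\boxtimes G')$. Thus restriction to $Y_S$ is fully faithful on the generators of $\Psi_Y\cB^k\boxtimes(\cC_k(k)\otimes\kappa_S)$, and so on the whole category. Its image and $\Phi_{Y_S}^L\cL_k^\amb$ are both closed under direct summands and have the same generators, so they are equal. \qed

\section{Generalizations and Examples}

\subsection{Categorical HP-duals}
Proposition~\ref{prop:cat} applies to any divisor of type $(1,1)$ in a product of two smooth projective varieties with Lefschetz decompositions. The line bundles need not be globally generated, and the varieties $Y$ and $T$ need not exist. In particular it covers the version for HP-dual categories in \cite[\S4.1]{JLX}. The standing assumption of \cite{JLX} that the images of $X$ and $S$ have dimension at least two was not used.

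\subsection{Examples}

\begin{example}[Linear sections]
Let $S=L\cong\PP^{l-1}$ be a linear subspace of $\PP V^*$, with $\cC_k=\langle\sO\rangle$ for $k<l$. Its HP-dual is $T=L^\perp$ \cite[\S8]{K07}. Here $\kappa_S=\sO(1-l)$, while $\cD^k=0$ for $k<l$ and $\cD^k=\langle\sO\rangle$ for $k\ge l$. For admissible pairs, Theorem~\ref{thm:main} becomes Kuznetsov's theorem:
\[
D(X_{L^\perp})\simeq\langle\sE,\cA_l(l),\dots,\cA_{i-1}(i-1)\rangle,\qquad
D(Y_L)\simeq\langle\cB^1(2-l),\dots,\cB^{l-1},\sE\rangle .
\]
\end{example}

\begin{example}[The two staircases]\label{ex:picture}
Take $X=\PP^3$ and $S=\PP^4$ with their standard decompositions, so that $i=4$, $l=5$ and $\omega_\cH^{-1}=\sO(3,4)$. Draw $\sO_\cH(a,b)$ in row $a$ and column $b$, using $\blacksquare$ for the $\cL_m$ and $\square$ for the $\cR_k$. Apart from $\sE$, the decompositions \eqref{eq:master} and \eqref{eq:rotated} are
\[
\begin{array}[b]{c|ccccccc}
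4& & & &\blacksquare& & & \\
3& & &\blacksquare&\blacksquare&\square&\square&\square\\
2& &\blacksquare&\blacksquare&\blacksquare&\square&\square& \\
1&\blacksquare&\blacksquare&\blacksquare&\blacksquare&\square& & \\ \hline
 &-3&-2&-1&0&1&2&3
\end{array}
\qquad\qquad
\begin{array}[b]{c|cccc}
7& & & &\blacksquare\\
6& & &\blacksquare&\blacksquare\\
5& &\blacksquare&\blacksquare&\blacksquare\\
4&\blacksquare&\blacksquare&\blacksquare&\blacksquare\\
3&\square&\square&\square& \\
2&\square&\square& & \\
1&\square& & & \\ \hline
 &1&2&3&4
\end{array}
\]
On the left, rows $1,2,3$ each contain five consecutive line bundles, so they are $\cU_1,\cU_2,\cU_3$. One box is left over. On the right, each column contains four consecutive line bundles, so the columns are $\cV_1,\dots,\cV_4$, and nothing is left over. Hence $\cV^\perp=\sE$, while $\cU^\perp$ consists of one exceptional object and a copy of $\sE$.
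\end{example}

\end{document}
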